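# $E_\gamma$-Resolvability on Arbitrary Alphabets and for Worst-Case Inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Cuff and Verdú found the least exponent of $\gamma$ at which a codebook of given rate can approximate a memoryless target in the $E_\gamma$ metric, for channels with finite alphabets. We determine this exponent, with a strong converse, for every channel and every memoryless target on arbitrary measurable spaces. The finite-alphabet formula is false in general, even on countable alphabets. The correct formula truncates the relative information before the optimization over inputs, and the two agree under a uniform integrability condition. We then refine the result by finding the exact second-order term (finite inputs), strong converse exponent (arbitrary alphabets) and reliability tradeoff of optimal codebooks (finite alphabets). For worst-case inputs we improve both known bounds. For channels with positive transition probabilities, we characterize when the known achievable rate $C-G$ is optimal, and show that otherwise the saving over capacity is of order $\sqrt G$ as $G\downarrow0$.

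**Index Terms:** Resolvability, soft covering, strong converse, second-order asymptotics, error exponents.

## I. Introduction

Channel resolvability, as formulated by Han and Verdú [2], asks how many equiprobable codewords are needed to make the output of a channel resemble a target distribution. Under total variation distance, Watanabe and Hayashi [3] proved the strong converse for memoryless targets and discrete memoryless channels (DMCs). Frey, Bjelaković and Stańczak [4] proved a weak converse for continuous channels with compact input alphabets.

Liu, Cuff and Verdú [1] replaced total variation by the $E_\gamma$ metric with $\gamma=e^{nG}$. Their main theorem [1, Sec. IV-C] states that, for a DMC $W$, a target $\pi^n$ and a rate $R$, the least achievable $G$ is

$$F(R):=\inf_Q\big\{D(QW\|\pi)+[I(Q,W)-R]^+\big\}.\tag{1}$$

Two questions remained. First, (1) was shown to be achievable on all alphabets but necessary only on finite ones. Second, for the worst target induced by an input, the rate $[C-G]^+$ was shown to suffice, where $C$ is the capacity, and it was asked whether this is tight [1, Sec. IV-D].

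Later work has concentrated on other criteria. Resolvability in Rényi divergence was solved for finite alphabets by Yu and Tan [5] and Yu [6]. For total variation, exact exponents are known for random codebooks [8], [9], and He, Pradhan and Winter [7] found the strong converse exponent of optimal codebooks for DMCs. Classical-quantum channels are treated in [10]. To our knowledge, neither question from [1] has been answered.

In this paper we prove the following.

- **Arbitrary alphabets (Section III).** Theorem 6 gives the least exponent with no assumption on the channel or the target. It can be strictly smaller than (1). It equals (1) for finite input alphabets, for Gaussian channels, and more generally under uniform integrability.
- **Refined asymptotics (Section IV).** We find the $\sqrt n$ term of the optimal $\log\gamma$, which involves a bivariate Gaussian law. We also find the exact tradeoffs when the error approaches one or zero exponentially.
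- **Worst-case inputs (Section V).** We give a new achievability bound and a new strong converse. For positive channels, $[C-G]^+$ is optimal if and only if every input letter is at divergence $C$ from the capacity-achieving output distribution.

## II. Preliminaries

### A. $E_\gamma$ Metric and Truncated Relative Entropy

Logarithms are natural, and $h$ is the binary entropy function. Let $\mu,\pi$ be probability measures on a measurable space $\mathcal X$, and let $p$ be the density of the absolutely continuous part of $\mu$ with respect to $\pi$. The relative information $\imath_{\mu\|\pi}$ equals $\log p$, except that it is $+\infty$ on a $\pi$-null set carrying the singular part. Thus

$$\mathbb E_\mu[e^{-\imath_{\mu\|\pi}}]\le1,\qquad \mu(\imath_{\mu\|\pi}<-r)\le e^{-r}.\tag{2}$$

For $\gamma>0$,

$$E_\gamma(\mu\|\pi):=\sup_{\mathcal A}\{\mu(\mathcal A)-\gamma\pi(\mathcal A)\}=1-\int\min\{p,\gamma\}\,d\pi ,\tag{3}$$

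and $E_1$ is the total variation distance.

**Definition 1.** For $t>0$, the *truncated relative entropy* is
$$D^{[t]}(\mu\|\pi):=\mathbb E_\mu[\min\{\imath_{\mu\|\pi},t\}].$$

It increases to $D(\mu\|\pi)$ as $t\to\infty$. By (2) and Jensen's inequality, it is at least $-\log(1+e^{-t})\ge-1$.

**Proposition 2.** *For probability measures $\mu,\nu,\pi$,*

$$D(\nu\|\pi)\ge D^{[t]}(\mu\|\pi)-2tE_1(\mu\|\nu)-e^{-t}.$$

*Proof.* Let $\phi$ be $\imath_{\mu\|\pi}$ clipped to $[-t,t]$. Then $\int e^\phi d\pi\le1+e^{-t}$ and $\int\phi\,d\nu\ge D^{[t]}(\mu\|\pi)-2tE_1(\mu\|\nu)$. Apply the Donsker–Varadhan inequality $D(\nu\|\pi)\ge\int\phi\,d\nu-\log\int e^\phi d\pi$. ∎

### B. The Resolvability Problem

A channel $W$ is a family $(W_u)_{u\in\mathcal U}$ of probability measures on $\mathcal X$, and $W^n$ is its memoryless extension. Input distributions are finitely supported unless stated otherwise. We write $QW:=\sum_uQ(u)W_u$ and $D(V\|W|Q):=\sum_uQ(u)D(V_u\|W_u)$, and similarly for other conditional divergences. For fixed $R$ and $\pi$, set

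$$\Phi(Q,V):=D(QV\|\pi)+[I(Q,V)-R]^+=\max\{D(QV\|\pi),\,D(V\|\pi|Q)-R\},$$

so that $F(R)=\inf_Q\Phi(Q,W)$. A codebook $c=(c_1,\dots,c_M)$ has output distribution $W_{[c]}:=\frac1M\sum_jW_{c_j}$.

**Definition 3** (cf. [1]). Let $0<\epsilon<1$ and $G,R\ge0$. The pair $(G,R)$ is *$\epsilon$-achievable* for targets $(\pi_n)$ if there are $\gamma_n\ge1$ and codebooks $c$ in $\mathcal U^n$ of sizes $M_n$ such that

$$\limsup\tfrac1n\log\gamma_n\le G,\qquad\limsup\tfrac1n\log M_n\le R,$$

and $E_{\gamma_n}(W^n_{[c]}\|\pi_n)\le\epsilon$ for all large $n$.

- $G_\epsilon(R,\pi)$ is the infimum of such $G$ when $\pi_n=\pi^n$.
- $S_\epsilon(G)$ is the infimum of the $R$ for which $(G,R)$ is $\epsilon$-achievable for every sequence of targets of the form $\pi_n=P_nW^n$.

We also let $\gamma_n^*(R,\epsilon)$ be the infimum of the $\gamma>0$ for which some codebook of size $\lceil e^{nR}\rceil$ satisfies $E_\gamma(W^n_{[c]}\|\pi^n)\le\epsilon$.

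## III. Channel Resolvability on Arbitrary Alphabets

### A. One-shot Achievability Bound

We use the following variant of the softer-covering lemma of [1]. Its proof is the Jensen argument of Yassaee, Aref and Gohari [11].

**Lemma 4.** *Let $v_u\ge0$ be measurable functions with $v_u\,d\pi\le dW_u$, $v_u\le b$ and $\sum_uQ(u)v_u\le a$. Then some codebook of size $M$ satisfies*

$$1-E_\gamma(W_{[c]}\|\pi)\ge\frac{\gamma}{\gamma+a+b/M}\sum_uQ(u)\int v_u\,d\pi .$$

*In particular, with $(U,X)\sim Q\times W$, some codebook satisfies*

$$1-E_\gamma(W_{[c]}\|\pi)\ge\frac{\gamma\;\mathbb P[\imath_{QW\|\pi}(X)\le\log a,\ \imath_{W_U\|\pi}(X)\le\log b]}{\gamma+a+b/M}.\tag{4}$$

*Proof.* Draw $U_1,\dots,U_M$ independently from $Q$ and put $\hat v:=\frac1M\sum_jv_{U_j}$. By (3), $1-E_\gamma\ge\int\gamma\hat v/(\gamma+\hat v)\,d\pi$. By symmetry, the mean of the right side is $\int\mathbb E[\gamma v_{U_1}/(\gamma+\hat v)]\,d\pi$. Since $\mathbb E[\hat v|U_1]\le a+b/M$, the first claim follows from Jensen's inequality. For (4), let $v_u$ be the density of $W_u$ restricted to the stated event. ∎

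### B. Non-asymptotic Converse Bound

The converse changes the measure and then single-letterizes, a strategy used for other problems by Tyagi and Watanabe [12]. Here the new measure is the overlap of the output distribution with $\gamma\pi^n$.

**Lemma 5.** *Suppose a codebook in $\mathcal U^n$ of size $M$ has $s:=1-E_\gamma(W^n_{[c]}\|\pi^n)>0$. Then there are an input distribution $Q$ and a channel $V$ with*

$$nD(V\|W|Q)\le\log\frac1s,\qquad nD(QV\|\pi)\le\log\frac\gamma s,\qquad nD(V\|\pi|Q)\le\log\frac{M\gamma}s.$$

*Proof.* Let $P$ be the joint law of a uniform index $J$ and the output $X^n$ for the codeword $c_J$. Put $\mu:=W^n_{[c]}$ and $g:=\min\{1,\gamma e^{-\imath_{\mu\|\pi^n}}\}$. By (3), $g\,d\mu$ has mass $s$ and is dominated by $\gamma\,d\pi^n$.

Define $d\tilde P:=s^{-1}g(x^n)\,dP$. Then $\tilde P\le P/s$ and $\tilde P_{X^n}\le(\gamma/s)\pi^n$. Also $I(J;X^n)\le\log M$ under $\tilde P$. The chain rule gives

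$$D(\tilde P_{X^n|J}\|W^n_{c_J}|\tilde P_J)\le\log\frac1s,\quad D(\tilde P_{X^n}\|\pi^n)\le\log\frac\gamma s,\quad D(\tilde P_{X^n|J}\|\pi^n|\tilde P_J)\le\log\frac{M\gamma}s.$$

Each reference measure is a product, so each left side is at least the sum of the corresponding $n$ single-coordinate divergences. Let $T$ be uniform on $\{1,\dots,n\}$ and independent of $(J,X^n)\sim\tilde P$. Let $Q\times V$ be the law of $(c_{J,T},X_T)$. Convexity of relative entropy completes the proof. ∎

### C. Resolvability for Stationary Memoryless Outputs

Define

$$F_t(R):=\inf_Q\max\big\{D^{[t]}(QW\|\pi),\ D^{[t]}(W\|\pi|Q)-R\big\},\qquad F^*(R):=\lim_{t\to\infty}F_t(R).$$

The limit is nondecreasing and lies in $[0,\infty]$.

**Theorem 6 (Resolvability on Arbitrary Alphabets).** *For every channel $W$, every target $\pi$, every $R\ge0$ and every $0<\epsilon<1$,*

$$G_\epsilon(R,\pi)=F^*(R).$$

*Moreover, if a codebook of size $M$ has $E_\gamma(W^n_{[c]}\|\pi^n)\le\epsilon$, then for all $t>0$, with $\eta:=\frac1n\log\frac1{1-\epsilon}$,*

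$$\tfrac1n\log\gamma\ge F_t\big(\tfrac1n\log M\big)-\eta-t\sqrt{2\eta}-e^{-t}.\tag{5}$$

**Remark 7.** Formula (1) is $\inf_Q\sup_t$ of the expression whose $\sup_t\inf_Q$ is $F^*$. Hence $F^*\le F$, and (1) is correct exactly when the two operations commute.

*Proof of converse.* Take $Q,V$ from Lemma 5. By Pinsker's and Jensen's inequalities,

$$E_1(QW\|QV)\le\sum_uQ(u)E_1(W_u\|V_u)\le\sqrt{\eta/2}.$$

Apply Proposition 2 to the pair $(QW,QV)$ and to each pair $(W_u,V_u)$. With the last two bounds of Lemma 5, this gives (5). The function $F_t$ is nonincreasing and $1$-Lipschitz. Letting $n\to\infty$ and then $t\to\infty$ yields $G_\epsilon(R,\pi)\ge F^*(R)$. ∎

*Proof of achievability.* Let $F^*(R)<G'<G<\infty$. For each integer $k$, choose $Q_k$ within $1/k$ of the infimum defining $F_k(R)$. Put

$$Y^{(k)}:=\big(\imath_{Q_kW\|\pi}(X),\ \imath_{W_U\|\pi}(X)-R\big),\qquad(U,X)\sim Q_k\times W.$$

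Along a subsequence, $Y^{(k)}$ converges in law on the compact space $[-\infty,\infty]^2$ to some $Y$. The lower tails are uniformly exponential by (2). Hence, for $j=1,2$ and fixed $t$,

$$\mathbb E\min\{Y_j,t\}=\lim_k\mathbb E\min\{Y^{(k)}_j,t\}\le F^*(R).$$

By monotone convergence, $Y$ is integrable and $\mathbb EY_j\le F^*(R)$.

Let $\mathcal O_n$ be the set of $n$-tuples in $\mathbb R^2$ whose sum has both coordinates less than $nG'$. By the law of large numbers, $n$ independent copies of $Y$ fall in $\mathcal O_n$ with probability $p_n\to1$. The set $\mathcal O_n$ is open. By the portmanteau theorem, for each $n$ there is a $k=k(n)$ such that $n$ independent copies of $Y^{(k)}$ fall in $\mathcal O_n$ with probability at least $p_n-1/n$.

Apply (4) to $W^n$ with input $Q_{k(n)}^n$ and with $a=e^{nG'}$, $b=e^{n(G'+R)}$, $M=\lceil e^{nR}\rceil$ and $\gamma=e^{nG}$. Some codebook then has

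$$1-E_\gamma(W^n_{[c]}\|\pi^n)\ge\frac{p_n-1/n}{1+2e^{-n(G-G')}}\to1.\qquad∎$$

The per-letter input distribution in this proof changes with the blocklength. The next example shows that this freedom can lower the exponent.

**Example 8.** Let $\mathcal U=\{1,2,\dots\}$, $\mathcal X=\{0,1,\dots\}$, $\pi(x)=2^{-x-1}$ and

$$W_u:=(1-1/u)\,\pi+(1/u)\,\delta_{4u}.$$

By convexity, $D(W_u\|\pi)\le5\log2$ for all $u$. Each $W_u$ has mean at least $4$, and $\sum_x\pi(x)2^{x/2}<2$. The Donsker–Varadhan inequality with $\phi(x)=\frac x2\log2$ gives $D(QW\|\pi)\ge\log2$ for every $Q$, finitely supported or not. Hence $F(R)\ge\log2$ for every $R$.

However, the single codeword $(n^2,\dots,n^2)$ has an output within total variation $1/n$ of $\pi^n$. Thus $G_\epsilon(R,\pi)=0$ for all $R$ and $\epsilon$, and even the weak converse to (1) fails.

**Corollary 9.** *Suppose that for every $b>0$,*

$$\lim_{t\to\infty}\ \sup_{u\in\mathcal U}\big[\min\{D(W_u\|\pi),b\}-D^{[t]}(W_u\|\pi)\big]\le0.\tag{6}$$

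*Then $G_\epsilon(R,\pi)=F(R)$ for all $R\ge0$ and $0<\epsilon<1$.*

*Proof.* See Appendix A. ∎

Condition (6) holds by monotone convergence if $\mathcal U$ is finite and $\mathcal X$ is arbitrary, so the main theorem of [1] is a special case. It also holds if $\mathcal U$ is arbitrary, $\mathcal X$ is finite and every $W_u\ll\pi$. Under (6) the infimum in (1) may be taken over all input distributions, since those values are achievable by [1, Sec. IV-A].

**Example 10.** Let $W_u=\mathcal N(u,1)$ for $u\in\mathbb R$, and let $\pi=\mathcal N(0,\sigma^2)$ with $\sigma\ge1$. The relative informations are uniformly integrable for bounded $u$, and $D^{[t]}(W_u\|\pi)\to t$ as $|u|\to\infty$. So (6) holds.

If the output has second moment $v$, then $D(W\|\pi|Q)=\frac12(v/\sigma^2-1+\log\sigma^2)$. Also $D(QW\|\pi)\ge D(W\|\pi|Q)-\frac12\log v$, with equality for centered Gaussian inputs. Optimizing over $v\ge1$ gives

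$$G_\epsilon(R,\pi)=\tfrac12\Big(\frac v{\sigma^2}-1-\log\frac v{\sigma^2}\Big),\qquad v=\min\{e^{2R},\sigma^2\}.$$

## IV. Refined Asymptotics

### A. Second-order Term

In this subsection $\mathcal U$ is finite, $\mathcal X$ is arbitrary, and each $W_u$ has a density $w_u$ with $\int w_u\log^2w_u\,d\pi<\infty$. Put $q_Q:=\sum_uQ(u)w_u$ and

$$f_1(Q):=D(QW\|\pi),\qquad f_2(Q):=D(W\|\pi|Q)-R.$$

These functions are convex and continuous, and $F(R)=\min_Q\max_jf_j(Q)$. Let $\Pi$ be the set of minimizers, and let

$$\Lambda:=\Big\{\lambda\in[0,1]:\min_Q[(1-\lambda)f_1(Q)+\lambda f_2(Q)]=F(R)\Big\}.$$

The set $\Lambda$ is nonempty by the minimax theorem. For $z\in\mathbb R^2$, put $\ell(z):=\max_{\lambda\in\Lambda}[(1-\lambda)z_1+\lambda z_2]$. Finally, let $Z^Q$ be a centered Gaussian vector with the possibly singular covariance

$$\Sigma_Q:=\sum_{u:Q(u)>0}Q(u)\operatorname{Cov}_{W_u}\big[(\log q_Q(X),\ \log w_u(X))\big].$$

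**Theorem 11.** *For $R\ge0$ and $0<\epsilon<1$,*

$$\log\gamma_n^*(R,\epsilon)=nF(R)+\sqrt n\,L_\epsilon+o(\sqrt n),$$

*where*

$$L_\epsilon:=\inf\big\{\ell(z):\ Q\in\Pi,\ z\in\mathbb R^2,\ \mathbb P[Z_1^Q\le z_1,\ Z_2^Q\le z_2]\ge1-\epsilon\big\}.$$

**Remark 12.** Suppose $\Pi=\{Q\}$ and $\Lambda=\{\lambda\}$. If $\lambda\in\{0,1\}$, then $L_\epsilon$ is the $(1-\epsilon)$-quantile of $(1-\lambda)Z_1^Q+\lambda Z_2^Q$. If $0<\lambda<1$ and $\Sigma_Q$ is nonsingular, then $L_\epsilon$ is strictly larger than this quantile, so that $L_{1/2}>0$.

The closest earlier result is [3], which finds the second-order *rate* at $\gamma=1$ when $D(W_u\|\pi)$ does not depend on $u$. Bivariate quantile regions and perturbations of the input type of order $n^{-1/2}$ have been used in network problems [13], [14].

*Proof.* See Appendix B. ∎

### B. Exponents

The next result extends the exponent found in [7], for finite alphabets and $\gamma=1$, to arbitrary alphabets and all $G$.

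**Theorem 13.** *For any $W$, $\pi$ and $R,G\ge0$, let $\Delta_n$ be the infimum of $E_{e^{nG}}(W^n_{[c]}\|\pi^n)$ over codebooks of size $\lceil e^{nR}\rceil$. Then*

$$\lim_{n\to\infty}\frac1n\log\frac1{1-\Delta_n}=\inf_{Q,V}\max\{D(V\|W|Q),\ \Phi(Q,V)-G\}.$$

*Proof.* The lower bound is immediate from Lemma 5. For the upper bound, let $\Gamma$ exceed the maximum for some $(Q,V)$. Let $\mathcal T$ be the set of $(u^n,x^n)$ on which

$$\imath_{V^n_{u^n}\|W^n_{u^n}}\le n\Gamma,\qquad\imath_{(QV)^n\|\pi^n}\le n(G+\Gamma),\qquad\imath_{V^n_{u^n}\|\pi^n}\le n(G+R+\Gamma).$$

Its probability under $(Q\times V)^n$ tends to one. The functions $v_{u^n}:=e^{-n\Gamma}1_{\mathcal T}\,dV^n_{u^n}/d\pi^n$ satisfy the hypotheses of Lemma 4 with $a=e^{nG}$ and $b=e^{n(G+R)}$. Hence $1-\Delta_n\ge\frac13e^{-n\Gamma}(1-o(1))$. ∎

**Theorem 14.** *Let $W$ be a DMC with every $W_u\ll\pi$. For $R\ge0$ and $r>0$,*

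$$\lim_{n\to\infty}\frac1n\log\gamma_n^*(R,e^{-nr})=\min_Q\ \max_{V:\,D(V\|W|Q)\le r}\big\{\Phi(Q,V)-D(V\|W|Q)\big\}.$$

*Proof.* See Appendix C. ∎

The converse in Theorem 14 applies to all codebooks, whereas the exponents in [8], [9] concern random ensembles.

## V. Worst-case Resolvability

Throughout this section $W$ is a DMC with capacity $C$.

### A. Achievability Bound

The bound $S_\epsilon(G)\le[C-G]^+$ of [1] draws codewords from the input distribution that defines the target. We first pass those codewords through a channel $A$ from $\mathcal U$ to $\mathcal U$, and write $(AW)_u:=\sum_{u'}A(u'|u)W_{u'}$. The identity channel $A$ recovers the bound of [1].

**Theorem 15.** *For every $0<\epsilon<1$, we have $S_\epsilon(G)\le R$ whenever*

$$G\ge\sup_Q\inf_A\big\{D(AW\|W|Q)+[I(QA,W)-R]^+\big\}.$$

*Proof.* Given $P_n$, some type class has probability at least $(n+1)^{-|\mathcal U|}$. Let $Q$ be its type, let $P'$ be $P_n$ conditioned on it, and put $\pi':=P'W^n$. Then $\pi'\le(n+1)^{|\mathcal U|}P_nW^n$, so it suffices to approximate $\pi'$.

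Choose $A$ whose value for $Q$ is at most $G+1/n$. Put $V:=AW$, $d:=D(V\|W|Q)$ and $i:=I(QA,W)$. Since $d<\infty$, we have $V_u\ll W_u$ on the support of $Q$.

Let $U^n\sim P'$. Obtain $\tilde U^n$ from $U^n$ through $A^n$, and $X^n$ from $\tilde U^n$ through $W^n$. Let $\mu$ be the law of $X^n$. The random variables

$$\frac{\mu(X^n)\,W^n(X^n|U^n)}{\pi'(X^n)\,V^n(X^n|U^n)}\qquad\text{and}\qquad\frac{(QV)^n(X^n)}{\mu(X^n)}$$

have means at most one. So, with probability at least $1-2\exp(-n^{2/3})$,

$$\imath_{\mu\|\pi'}(X^n)\le\sum_k\log\frac{V(X_k|U_k)}{W(X_k|U_k)}+n^{2/3},\qquad\imath_{W^n_{\tilde U^n}\|\mu}(X^n)\le\sum_k\log\frac{W(X_k|\tilde U_k)}{QV(X_k)}+n^{2/3}.$$

Given $U^n$, each sum has independent terms, and the means are $nd$ and $ni$. The variances are $O(n)$ uniformly in $Q$ and $A$. This is because the values of $W$ that occur are bounded away from zero, and $\sum_xp(x)\log^2p(x)\le|\mathcal X|$ for any distribution $p$.

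By Chebyshev's inequality, with probability $1-o(1)$,

$$\imath_{\mu\|\pi'}(X^n)\le nd+2n^{2/3},\qquad\imath_{W^n_{\tilde U^n}\|\pi'}(X^n)\le n(d+i)+4n^{2/3}.$$

Apply (4) to the law of $\tilde U^n$, with $M=\lceil e^{nR}\rceil$ and $\gamma=\exp(nG+n^{3/4})$. The error tends to zero. ∎

### B. Converse Bound

For $0<\alpha<1$, the Rényi capacity is

$$C_\alpha:=\max_Q\frac\alpha{\alpha-1}\log\sum_x\Big(\sum_uQ(u)W(x|u)^\alpha\Big)^{1/\alpha}.$$

**Theorem 16.** *For every $0<\epsilon<1$ and $G\ge0$,*

$$S_\epsilon(G)\ge\sup_{0<\alpha<1}\Big\{C_\alpha-\frac G{1-\alpha}\Big\}.$$

**Remark 17.** The sphere-packing exponent is $E_{\rm sp}(R)=\sup_\alpha\frac{1-\alpha}\alpha(C_\alpha-R)$. Theorem 16 therefore gives $S_\epsilon(G)\ge R$ whenever $E_{\rm sp}(R+G)>G$. The converse in [1, Sec. IV-D] has $R+2G$ in place of $R+G$ and requires $\epsilon<\frac12$.

That converse uses the identification codes of Ahlswede and Dueck [16]. We keep the idea of counting codebooks, but construct one hard target directly, with the help of Gallager's bounding technique [17].

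*Proof.* Suppose $R<C_\alpha-G/(1-\alpha)$. Choose $G'>G$ and $R''>R'>R$ with $G'<(1-\alpha)(C_\alpha-R'')$. Set

$$\gamma:=e^{nG'},\quad N:=\lceil e^{n(R''+G')}\rceil,\quad\rho:=\tfrac{1-\alpha}\alpha,\quad\xi:=\tfrac{1-\epsilon}3,\quad K:=\tfrac4\xi .$$

Let $Q$ attain $C_\alpha$. In this proof $u$ and $x$ denote sequences of length $n$. Define

$$s(x):=\sum_uQ^n(u)W^n(x|u)^\alpha,\qquad\mathcal D_u:=\{x:W^n(x|u)^\alpha>KNs(x)\}.$$

Let $U\sim Q^n$. Markov's inequality gives $\mathbb P[x\in\mathcal D_U]\le1/(KN)$ for every $x$. Since $1-\alpha\rho=\alpha$, we also have

$$\mathbb E[W^n_U(\mathcal D_U^c)]\le(KN)^\rho\sum_xs(x)^{1+\rho}=(KN)^\rho e^{-n\rho C_\alpha}.\tag{7}$$

Draw $U_1,\dots,U_N$ independently from $Q^n$, and take the target $\pi_n:=\frac1N\sum_jW^n_{U_j}$. For any distribution $\mu$, (3) and subadditivity of $y\mapsto\min\{\mu(x),y\}$ give

$$1-E_\gamma(\mu\|\pi_n)\le\frac\gamma N\sum_jW^n_{U_j}(\mathcal D_{U_j}^c)+\frac\gamma N\sum_jB_j,\qquad B_j:=\min\Big\{\frac N\gamma\mu(\mathcal D_{U_j}),1\Big\}.$$

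The first term does not depend on $\mu$. By (7) and the choice of $G'$, its mean tends to zero.

For fixed $\mu$, the $B_j$ are independent, lie in $[0,1]$, and have means at most $1/(K\gamma)$. Hence $\mathbb E\exp(\sum_jB_j)\le\exp(2N/(K\gamma))$. The second term therefore exceeds $\xi$ with probability at most

$$\exp(-\xi N/(2\gamma))\le\exp(-\xi e^{nR''}/2).$$

There are only $\exp(O(ne^{nR'}))$ codebooks of size at most $e^{nR'}$. By the union bound, for all large $n$ there is a realization of $\pi_n$ for which every such codebook has $1-E_\gamma\le2\xi<1-\epsilon$. Thus $(G,R)$ is not $\epsilon$-achievable for these targets. ∎

### C. Tightness of the Rate $C-G$

Let $\pi^*$ be the capacity-achieving output distribution. Recall that $D(W_u\|\pi^*)\le C$ for all $u$ [15].

**Theorem 18.** *Suppose all transition probabilities of $W$ are positive, $C>0$, and $0<\epsilon<1$.*

1. *If $D(W_u\|\pi^*)=C$ for every $u$, then $S_\epsilon(G)=[C-G]^+$ for all $G\ge0$.*
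2. *Otherwise, $S_\epsilon(G)<C-G$ for every $0<G<C$, and $C-S_\epsilon(G)=\Theta(\sqrt G)$ as $G\downarrow0$.*

*Proof.* In case 1, the target $(\pi^*)^n$ has $F(R)\ge C-R$. So the bound $[C-G]^+$ is tight by Corollary 9. (The same hypothesis appears in the second-order analysis of [3].)

In case 2, pick $u_0$ with $\kappa:=C-D(W_{u_0}\|\pi^*)>0$, and let $\chi:=\max_u\chi^2(W_{u_0}\|W_u)\in(0,\infty)$. Let $A$ replace its input by $u_0$ with probability $\theta$. For every $Q$,

$$D(AW\|W|Q)\le\theta^2\chi,\qquad I(QA,W)\le D(W\|\pi^*|QA)\le C-\theta\kappa,$$

where the first bound uses $D\le\chi^2$. Theorem 15 gives

$$S_\epsilon(G)\le[C-G-\theta\kappa+\theta^2\chi]^+\qquad\text{whenever }\theta^2\chi\le G.$$

A small $\theta>0$ gives the strict inequality. For small $G$, the choice $\theta=\sqrt{G/\chi}$ gives $S_\epsilon(G)\le C-\kappa\sqrt{G/\chi}$.

For a capacity-achieving $Q$, the expression maximized in $C_\alpha$ extends smoothly to $\alpha=1$ with value $C$. So $C_\alpha\ge C-O(1-\alpha)$. Theorem 16 with $1-\alpha=\sqrt G$ gives $S_\epsilon(G)\ge C-O(\sqrt G)$. ∎

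**Example 19.** The question of tightness was raised in [1] for a binary symmetric channel with crossover probability $0<\delta<\frac12$ and a third input $\mathtt e$ whose output is equiprobable. This channel falls under case 2, so the answer is negative. Explicitly, let $\delta<a<\frac12$ and let $G=d(a\|\delta)$ be the binary divergence. Then

$$\log2-h(a)-G\ \le\ S_\epsilon(G)\ \le\ \frac{1-2a}{1-2\delta}\,C .$$

For the upper bound, let $A$ substitute $\mathtt e$ with probability $(a-\delta)/(\frac12-\delta)$. For the lower bound, use equiprobable binary inputs and the $\alpha$ with $a=\delta^\alpha/(\delta^\alpha+(1-\delta)^\alpha)$. This lower bound is the one printed in [1], but the derivation given there yields $2G$ in place of $G$.

If $\delta=0$, then $C_\alpha=\log2$ for all $\alpha$, and Theorem 16 gives $S_\epsilon(G)=[\log2-G]^+$. Positivity therefore cannot be dropped from case 2.

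## VI. Conclusion and Future Work

Theorem 6 settles first-order $E_\gamma$-resolvability for memoryless targets on all alphabets, and Theorems 11, 13 and 14 refine it at constant and exponential error levels.

We have not found $S_\epsilon(G)$ in case 2 of Theorem 18, or the constant in front of $\sqrt G$. Our results also ignore bounded factors in $\gamma$. They therefore do not settle the second-order rate or the error exponent at exactly $\gamma=1$, which are left open in [3] and [7].

## Appendix A: Proof of Corollary 9

We show $F(R)\le F^*:=F^*(R)$, assuming $F^*<\infty$. Fix $0<\xi<1$ and $b>2(F^*+R+2)$. Choose $t$ for which the supremum in (6) is at most $\xi$. Choose $Q$ for which both terms in the definition of $F_t(R)$ are at most $F^*+\xi$.

Call $u$ *good* if $D^{[t]}(W_u\|\pi)\le b-1$. A good letter satisfies $D(W_u\|\pi)\le D^{[t]}(W_u\|\pi)+\xi$. Since $D^{[t]}\ge-1$, Markov's inequality shows that the other letters have $Q$-mass $\beta\le(F^*+R+2)/b$.

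Write $Q=(1-\beta)Q'+\beta Q''$, where $Q'$ is $Q$ conditioned on the good letters. Using $QW\ge(1-\beta)Q'W$, $QW\ge\beta Q''W$ and $D^{[t]}\ge-1$, we obtain

$$(1-\beta)D^{[t]}(Q'W\|\pi)\le F^*+\xi+\beta+h(\beta),$$

$$(1-\beta)D^{[t]}(W\|\pi|Q')\le F^*+R+\xi+\beta .$$

For $\mu$ with density $p$, the difference $D(\mu\|\pi)-D^{[t]}(\mu\|\pi)=\int[p\log p-tp]^+d\pi$ is convex in $\mu$. It is at most $\xi$ for each good $W_u$, and hence for $Q'W$. So removing the truncation increases each left side by at most $\xi$. Letting $b\to\infty$ and $\xi\to0$ gives $F(R)\le F^*$. ∎

## Appendix B: Proof of Theorem 11

Write $G:=F(R)$ and $f:=(f_1,f_2)$. For a codeword $u^n$ of type $Q_n$ with output $X^n$, put

$$T_n:=\sum_i\big(\log q_{Q_n}(X_i),\ \log w_{u_i}(X_i)-R\big).$$

Its mean is $nf(Q_n)$. We claim that

$$Q_n\to Q\quad\Longrightarrow\quad(T_n-nf(Q_n))/\sqrt n\to Z^Q\ \text{ in law}.\tag{8}$$

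Indeed,

$$Q_n(u)w_u\log^2q_{Q_n}\le q_{Q_n}\log^2q_{Q_n}\le1+\sum_{u'}w_{u'}\log^2w_{u'},$$

and the last function is $\pi$-integrable. By dominated convergence, the positions whose letter has $Q(u)=0$ contribute variance $o(n)$. For the other letters, $\log q_{Q_n}\to\log q_Q$ in $L^2(W_u)$. The ordinary central limit theorem now gives (8).

We also use the following fact: if $\mathbb P[Z^Q\le z]\ge1-\epsilon$ and $\xi>0$, then

$$\mathbb P[Z_j^Q<z_j+\xi,\ j=1,2]>1-\epsilon.\tag{9}$$

This is clear if $\Sigma_Q=0$. Otherwise the support of $Z^Q$ is a nonzero subspace, and it contains a point $y$ with $\max_j(y_j-z_j)=\xi/2$.

*Achievability.* Fix $Q\in\Pi$, a point $z$ feasible for $Q$ in the definition of $L_\epsilon$, and $\xi>0$. Let $k(\lambda):=\min_{Q'}[(1-\lambda)f_1(Q')+\lambda f_2(Q')]$. This function is continuous and has maximum $G$, attained exactly on $\Lambda$. By the minimax theorem, as $\theta\downarrow0$,

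$$\min_{Q'}\max_j\{f_j(Q')+\theta z_j\}=\max_\lambda\{k(\lambda)+\theta[(1-\lambda)z_1+\lambda z_2]\}=G+\theta\ell(z)+o(\theta).$$

So there are $\theta>0$ and $Q'$ with $f_j(Q')\le G+\theta(\ell(z)+\xi-z_j)$ for $j=1,2$.

Put $\bar Q_n:=Q+(Q'-Q)/(\theta\sqrt n)$, and choose a type $Q_n\ge(1-|\mathcal U|/n)\bar Q_n$. Then $Q_n\to Q$. By convexity and boundedness of $f_j$,

$$nf_j(Q_n)\le nG+\sqrt n\,(\ell(z)+\xi-z_j)+O(1).$$

Let $a_n:=nG+\sqrt n(\ell(z)+3\xi)$. By (8) and (9),

$$\liminf_n\mathbb P[T_{n,1}\le a_n,\ T_{n,2}\le a_n]>1-\epsilon .$$

The uniform distribution on the type class of $Q_n$ has output distribution at most $(n+1)^{|\mathcal U|}(Q_nW)^n$. Apply (4) to this input with

$$a=(n+1)^{|\mathcal U|}e^{a_n},\qquad b=e^{a_n+nR},\qquad\gamma=e^{a_n+\xi\sqrt n}.$$

It follows that $\log\gamma_n^*\le nG+\sqrt n(\ell(z)+4\xi)$ for large $n$.

*Converse.* Suppose that, along a subsequence, codebooks of size $\lceil e^{nR}\rceil$ achieve error at most $\epsilon$ with $\log\gamma=nG+\sqrt nL$. Put $a_n:=\log\gamma+n^{1/4}$. Let $\mathcal A$ be the union of the following sets, over all types $Q$ and all codewords $c_j$:

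$$\Big\{x^n:\sum_i\log q_Q(x_i)>a_n\Big\},\qquad\Big\{x^n:\sum_i\log w_{c_{j,i}}(x_i)>a_n+nR\Big\}.$$

By Markov's inequality, $\gamma\pi^n(\mathcal A)\le((n+1)^{|\mathcal U|}+2)e^{-n^{1/4}}\to0$. By (3), $W^n_{[c]}(\mathcal A^c)\ge1-\epsilon-o(1)$. Hence some codeword, of type $Q_n$ say, satisfies

$$\mathbb P[T_{n,1}\le a_n,\ T_{n,2}\le a_n]\ge1-\epsilon-o(1).$$

Set $z_{n,j}:=(a_n-nf_j(Q_n))/\sqrt n$. Pass to a subsequence with $Q_n\to Q$ and $z_n\to z\in[-\infty,\infty]^2$. By (8), $\mathbb P[Z^Q\le z]\ge1-\epsilon$. In particular $z_1,z_2>-\infty$, which forces $f_j(Q)\le G$ for both $j$. So $Q\in\Pi$.

By the definition of $\Lambda$,

$$(1-\lambda)z_{n,1}+\lambda z_{n,2}\le L+n^{-1/4}\qquad\text{for all }\lambda\in\Lambda.$$

If $z$ is finite, then $L_\epsilon\le\ell(z)\le L$. If $z_2=\infty$, then $\Lambda=\{0\}$ and $z_1\le L$. In that case $\mathbb P[Z_1^Q\le z_1+\xi]>1-\epsilon$ for every $\xi>0$, so $(z_1+\xi,y)$ is feasible for large $y$. Again $L_\epsilon\le L$. The case $z_1=\infty$ is symmetric. ∎

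## Appendix C: Proof of Theorem 14

Restrict $V$ to the compact set of channels with $V_u\ll W_u$ for all $u$. Write $d(V):=D(V\|W|Q)$, and let $\psi(Q,r)$ be the inner maximum in the theorem.

Both $d$ and $\Phi$ are uniformly continuous functions of the joint distribution $Q\times V$. The function $\psi$ is continuous for $r>0$. Upper semicontinuity follows from compactness. Lower semicontinuity holds because mixing $V$ with a little of $W$ makes the constraint strict.

We use the standard estimates for types and $V$-shells [15, Ch. 2]. All $o(n)$ terms below are uniform.

*Converse.* Fix $0<\xi<r$ and a codebook with $E_\gamma\le e^{-nr}$. At least a fraction $(n+1)^{-|\mathcal U|}$ of its codewords share a type $Q$. Round a maximizer in $\psi(Q,r-\xi)$ to a conditional type $V$. Let $\mathcal A$ be the union of the $V$-shells of those codewords. Then

$$W^n_{[c]}(\mathcal A)\ge e^{-nd(V)-o(n)},\qquad\pi^n(\mathcal A)\le\min\big\{e^{-nD(QV\|\pi)},\,Me^{-nD(V\|\pi|Q)}\big\}\le2e^{-n\Phi(Q,V)}.$$

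Since $d(V)\le r-\xi+o(1)$, (3) gives

$$\gamma\ge\frac{W^n_{[c]}(\mathcal A)-e^{-nr}}{\pi^n(\mathcal A)}\ge e^{n\psi(Q,r-\xi)-o(n)}.$$

Minimize over $Q$ and let $\xi\downarrow0$.

*Achievability.* We use a packing estimate of the kind developed in [6]. Take types $Q=Q_n$ converging to a minimizer of $\psi(\cdot,r)$. Draw $M=\lceil e^{nR}\rceil$ codewords independently and uniformly from the type class.

The number $N_V(x^n)$ of codewords whose $V$-shell contains $x^n$ is binomial, with mean at most $e^{n(R-I(Q,V))+o(n)}$. A binomial variable $N$ satisfies $\mathbb P[N\ge y]\le2^{-y}$ for $y\ge6\,\mathbb EN$. Take $y=n^2+6\,\mathbb EN$ and apply the union bound over all $(V,x^n)$. This gives a codebook with

$$N_V(x^n)\le e^{n[R-I(Q,V)]^++o(n)}\qquad\text{for all }V,\ x^n.$$

Write $W^n_{[c]}=\sum_V\mu_V$, where

$$\mu_V(x^n):=M^{-1}N_V(x^n)\,e^{-n(H(V|Q)+d(V))}.$$

On the support of $\mu_V$ we have $\pi^n(x^n)=e^{-n(H(QV)+D(QV\|\pi))}$. Therefore

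$$\mu_V\le e^{n(\Phi(Q,V)-d(V))+o(n)}\,\pi^n.$$

The terms with $d(V)\le r+\xi$ sum to at most $\gamma\pi^n$ for some $\gamma=e^{n\psi(Q,r+\xi)+o(n)}$. The remaining terms have total mass at most $e^{-n(r+\xi)+o(n)}$. Hence $E_\gamma\le e^{-nr}$ for large $n$. Letting $\xi\downarrow0$ completes the proof. ∎

## References

[1] J. Liu, P. Cuff, and S. Verdú, "$E_\gamma$-resolvability," *IEEE Trans. Inf. Theory*, 2017; arXiv:1511.07829.

[2] T. S. Han and S. Verdú, "Approximation theory of output statistics," *IEEE Trans. Inf. Theory*, vol. 39, no. 3, 1993.

[3] S. Watanabe and M. Hayashi, "Strong converse and second-order asymptotics of channel resolvability," arXiv:1404.5507.

[4] M. Frey, I. Bjelaković, and S. Stańczak, "Resolvability on continuous alphabets," arXiv:1801.03964.

[5] L. Yu and V. Y. F. Tan, "Rényi resolvability and its applications to the wiretap channel," *IEEE Trans. Inf. Theory*, 2019.

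[6] L. Yu, "Rényi resolvability, noise stability, and anti-contractivity," arXiv:2402.07660.

[7] X. He, S. S. Pradhan, and A. Winter, "On the strong converse exponent and error exponent of the classical soft covering," arXiv:2409.18307.

[8] S. Yagli and P. Cuff, "Exact exponent for soft covering," arXiv:1801.00714.

[9] H.-C. Cheng, L. Gao, S.-B. Li, and H. Qiu, "Exponential analysis for trace-distance errors in quantum information theory," arXiv:2611.34468.

[10] M. Hayashi, H.-C. Cheng, and L. Gao, "Resolvability of classical-quantum channels," arXiv:2410.16704.

[11] M. H. Yassaee, M. R. Aref, and A. Gohari, "A technique for deriving one-shot achievability results in network information theory," *Proc. IEEE ISIT*, 2013.

[12] H. Tyagi and S. Watanabe, "Strong converse using change of measure arguments," arXiv:1805.04625.

[13] V. Y. F. Tan and O. Kosut, "On the dispersions of three network information theory problems," *IEEE Trans. Inf. Theory*, 2014.

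[14] J. Scarlett and V. Y. F. Tan, "Second-order asymptotics for the Gaussian MAC with degraded message sets," *IEEE Trans. Inf. Theory*, 2015.

[15] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed., Cambridge University Press, 2011.

[16] R. Ahlswede and G. Dueck, "Identification via channels," *IEEE Trans. Inf. Theory*, 1989.

[17] R. G. Gallager, "A simple derivation of the coding theorem and some applications," *IEEE Trans. Inf. Theory*, 1965.
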